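\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{problem}{Problem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\Oh}{{\cal O}}
\newcommand{\Z}{\mathbb{Z}}

\title{Linear-time $b$-{\sc Matching} algorithms on bounded clique-width graphs and bounded split-width graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We present an algorithm for {\sc Maximum Matching} whose running time is linear in the size of the input and polynomial in the clique-width.
Given a $k$-expression of length $N$, it finds a maximum matching in expected time $k^{\Oh(1)} \cdot N$, and its output is always correct.
More generally, it solves $b$-{\sc Matching} with capacities at most $\beta$ in expected time $k^{\Oh(1)} \cdot N \cdot \log(\beta+2)$.
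The same bounds hold given a tree decomposition of width $k$ with $N$ nodes.
The earlier algorithm for bounded clique-width [Ducoffe, Algorithmica'22] is superlinear for every fixed $k$, and is not known to be polynomial in $k$.

Our method replaces the set of all partial solutions of a subgraph by a subset that has a description of size polynomial in $k$.
Doing this for all the pieces of a decomposition at once preserves a $1/k^{\Oh(1)}$ fraction of the possible improvement, although the graph is not bipartite.
A recursive scheme then recovers the loss.

We also give two deterministic algorithms whose running times do not depend on the capacities.
The first takes time $f(k) \cdot N$, for a computable function $f$.
The second takes time $\Oh(k \cdot (n+m))$ on graphs of split-width at most $k$.
It improves the bound $\Oh((k\log^2 k)\cdot(n+m)\cdot\log\|b\|_1)$ of Ducoffe and Popa, and answers their question about a linear-time algorithm.
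\end{abstract}

\section{Introduction}\label{sec:intro}

In the {\sc Maximum Matching} problem we look for a largest set of pairwise disjoint edges in a graph with $n$ vertices and $m$ edges.
In $b$-{\sc Matching}, an edge may be chosen several times and each vertex $v$ may be covered up to $b_v$ times.
Edmonds~\cite{Edm65} gave the first polynomial algorithm for {\sc Maximum Matching}, and the $\Oh(m\sqrt n)$ bound of Micali and Vazirani~\cite{MiV80} long remained the best one on sparse graphs.
Two recent preprints give randomized algorithms that run in time $n^{2+o(1)}$~\cite{LLZ26} and $(n+m)^{1+o(1)}$~\cite{OAI26} on all graphs.
For a structured class of graphs, what remains to be asked is therefore whether the time can be made \emph{linear}, and at what cost in the parameter that measures the structure.
We study this question for clique-width.

\subsection{Related work}

\paragraph{\sc Fully Polynomial Parameterized Algorithms.}
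Given a tree decomposition of width $k$, the randomized algorithms of Fomin et al.~\cite{FLPSW18} compute the size of a maximum matching in time $\Oh(k^3 n)$, and the matching itself in time $\Oh(k^4 n\log n)$.
Iwata, Ogasawara and Ohsaka~\cite{IOO18} find the matching deterministically in time $\Oh(km\log n)$.
Coudert, Ducoffe and Popa~\cite{CDP18} began the search for fully polynomial algorithms parameterized by clique-width.
For {\sc Maximum Matching} they obtained such algorithms only for larger parameters, among them modular-width.
Kratsch and Nelles~\cite{KrN18} then solved $b$-{\sc Matching} in time $\Oh(k^2\log k\cdot n+m)$ on graphs of modular-width $k$.

\paragraph{\sc Split-width and Clique-width.}
Ducoffe and Popa~\cite{DuP18} solved $b$-{\sc Matching} in time $\Oh((k\log^2k)\cdot(n+m)\cdot\log\|b\|_1)$ on graphs of split-width at most $k$.
They asked whether {\sc Maximum Matching} can be solved in linear time when the split-width is bounded, as it can on distance-hereditary graphs~\cite{DuP18b}.
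Graphs of bounded split-width have bounded clique-width~\cite{Rao08}.
The work closest to ours is that of Ducoffe~\cite{Duc22}, who computes a maximum matching in almost linear time for every fixed $k$, given a $k$-expression.
His algorithm relies on Courcelle's theorem, so it gives no polynomial bound in $k$.
For \emph{bipartite} graphs he also obtains a randomized $\tilde\Oh(k^2(n+m))$ bound, by a reduction to flows in graphs of small treewidth.

\paragraph{\sc Flows and Mimicking Networks.}
For fixed treewidth, Hagerup et al.~\cite{HKNR98} compute a maximum flow in linear time by replacing subgraphs with equivalent networks of bounded size.
Such networks may need a size that is exponential in the number of terminals~\cite{KrR13}.
The flow algorithms of~\cite{DoY23,DOSV25} depend polynomially on the treewidth, but they are superlinear in $n$.

\subsection{Contributions}

A $k$-expression cuts a graph into pieces, each of which interacts with the rest through $\Oh(k)$ numbers.
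Two obstacles stand in the way of a fast algorithm.
\begin{itemize}
\item For a split there is only one such number, and three integers describe all the partial solutions~\cite{DuP18}. With $k$ numbers, the natural exact description has size exponential in $k$.
\item For ordinary flows one can use an approximate description, scale the resulting solution down, and round it. For matchings this fails because of parity: a large fractional improvement may exist when no integral one does.
\end{itemize}

\paragraph{Our approach.}
We describe the \emph{small} changes of a partial solution exactly, by a skew-symmetric matrix, and the \emph{large} changes approximately, by $\Oh(k^2)$ numbers.
The main combinatorial step shows that these two kinds of changes can be combined freely, and that together they retain a $1/k^{\Oh(1)}$ fraction of any global improvement.
This fraction does not depend on the size of the pieces.
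We can therefore choose pieces so large that many recursive calls on the contracted instance still cost less than one pass over the original one.

Several ingredients are borrowed.
The exchange axiom we work with is due to Kobayashi~\cite{Kob22}, and our chains are the paths of skew-symmetric flow theory~\cite{GoK04}.
The approximation of large changes is analogous to the approximation of a submodular function by a directed cut function~\cite{DDSSS13}.
The use of random matrices follows~\cite{Lov79,Bou88,KrW14,KoW25}, and rounding a flow before repairing it goes back to Anstee~\cite{Ans87}.
The recursion is modelled on recursive preconditioning~\cite{SpT14,Pen16}.
We also use tree partitions in the style of~\cite{Fre85} and table look-ups in the style of~\cite{GaT85}.

\paragraph{\sc Results.}
Our main result is a Las Vegas algorithm for $b$-{\sc Matching} with expected running time $k^{\Oh(1)}\cdot N\cdot\log(\beta+2)$, given a $k$-expression of length $N$ and capacities at most $\beta$ (Theorem~\ref{thm:main}).
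For {\sc Maximum Matching} this is $k^{\Oh(1)}\cdot n$, which is sublinear in the number of edges of a dense graph of small clique-width (Corollary~\ref{cor:matching}).
The algorithm also applies to tree decompositions, where it removes the factor $\log n$ from the bounds of~\cite{FLPSW18,IOO18}.
The exponent of $k$ is a large constant that we have not tried to reduce.
As in~\cite{Duc22}, the expression is part of the input.

Both the randomization and the factor $\log(\beta+2)$ can be removed if we allow an arbitrary dependency on $k$ (Theorem~\ref{thm:deterministic}).
For split-width we remove them at no cost, and no decomposition needs to be given: $b$-{\sc Matching} can be solved in time $\Oh(k\cdot(n+m))$ (Theorem~\ref{thm:split}).
We do not obtain a single algorithm for clique-width that is deterministic, polynomial in $k$ and independent of $\beta$.

\bigskip
Section~\ref{sec:prelim} contains the definitions and a reduction to a problem on tree networks.
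The combinatorial results are proved in Section~\ref{sec:approx}, and the main algorithm is given in Section~\ref{sec:algo}.
The two deterministic algorithms are in Section~\ref{sec:det}.
Section~\ref{sec:ccl} lists some open questions.

\section{Preliminaries}\label{sec:prelim}

All graphs are finite and simple.
We use the word RAM with unit-cost arithmetic, where a word can hold the size of the input and any capacity.

\subsection*{Clique-width and split-width}

A \emph{$k$-expression} builds a graph whose vertices carry labels from $\{1,\ldots,k\}$.
It uses four operations: creating a labelled vertex, taking the disjoint union of two graphs, changing every label $i$ into $j$, and \emph{joining} all vertices labelled $i$ to all vertices labelled $j$, where $i\neq j$.
Its \emph{length} is the number of operations.
The \emph{clique-width} of $G$ is the least $k$ for which $G$ has a $k$-expression~\cite{CoO00}.
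Once useless operations are dropped, the length can be taken to be $\Oh(k^2n)$.

A \emph{split} of a connected graph is a partition $(U,W)$ of its vertices, with $|U|,|W|\ge2$, such that the edges between $U$ and $W$ form a complete bipartite graph.
It decomposes $G$ into two graphs $G_U$ and $G_W$.
The graph $G_U$ is $G[U]$ together with a \emph{marker} vertex adjacent to $N(W)$, and $G_W$ is defined symmetrically.
We repeat this until no split is left.
The resulting \emph{components} are the nodes of a tree whose edges correspond to the pairs of markers, and this tree can be computed in linear time~\cite{Cun82,CDR12}.
If $G$ has \emph{split-width} at most $k$, where $k\ge2$, then every component has at most $\max\{k,3\}$ vertices~\cite{Rao08,DuP18}.

\subsection*{Matching problems}

\begin{center}
\fbox{\begin{minipage}{.95\linewidth}
\begin{problem}[$b$-\textsc{Matching}]\
\begin{description}
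\item[Input:] A graph $G=(V,E)$ and capacities $b:V\to\{0,\ldots,\beta\}$.
\item[Output:] Weights $x:E\to\mathbb{N}$ with $\sum_{e\ni v}x_e\le b_v$ for all $v$, of maximum cardinality $\sum_e x_e$.
\end{description}
\end{problem}
\end{minipage}}
\end{center}

Only the edges of positive weight are listed in the output.
{\sc Maximum Matching} is the case $b\equiv1$.
Goldberg and Karzanov~\cite{GoK04} solve $b$-{\sc Matching} with one maximum flow computation and $\Oh(nm)$ additional time.
Together with~\cite{KRT94,Orl13}, this gives the following bound.

\begin{lemma}\label{lem:general}
$b$-{\sc Matching} can be solved in $\Oh(nm)$ time on connected graphs.
\end{lemma}

\subsection*{Jump systems}

Let $T$ be a finite set of coordinates.
A \emph{step} is a vector $\pm e_v$ with $v\in T$.
A vector $y\in\Z^T$ is the sum of $\|y\|_1$ steps in a unique way, and we call these the \emph{steps of $y$}.
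A \emph{move} is a nonzero sum $s+t$ of two steps, possibly with $s=t$.
There are $2|T|^2$ moves.
We extend vectors by zeros whenever more coordinates are needed.

\begin{definition}[\cite{Kob22}]
A nonempty set $J\subseteq\Z^T$ is an \emph{SBO system} (a strongly base orderable jump system) if the following holds for all $x,y\in J$.
There is a multiset of $\|y-x\|_1/2$ moves with sum $y-x$, such that adding any sub-multiset to $x$ gives a point of $J$.
We call it a \emph{decomposition from $x$ to $y$}.
\end{definition}

No cancellation occurs in a decomposition, so all these points lie coordinatewise between $x$ and $y$.
Hence the translates of an SBO system, and its nonempty intersections with boxes, are SBO systems.
In particular we may force some coordinates to be zero.
The simplest example is a \emph{link} $\{jp : j\in\Z,\ \ell\le j\le u\}$, where $p$ is a move.
We call $[\ell,u]$ its \emph{range}, and $j$ the \emph{multiplier} of the point $jp$.

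A \emph{chain} is a sequence of moves $s_1+t_1,\ldots,s_h+t_h$ with $s_{i+1}=-t_i$ for all $i<h$.
Its sum is $s_1+t_h$, and $s_1,t_h$ are its \emph{ends}.
It is \emph{closed} if its sum is zero, and \emph{open} otherwise.
It is useful to view a move $s+t$ as two arcs $s\to-t$ and $t\to-s$ in a digraph on the steps.
A chain is then a directed walk from $s_1$ to $-t_h$.

\begin{lemma}\label{lem:chains}
A multiset of moves with sum $y$ can be partitioned into closed chains and $\|y\|_1/2$ open chains.
The ends of the open chains are the steps of $y$, and no open chain contains three copies of a move.
\end{lemma}

\begin{proof}
Among the steps of all the moves, form as many pairs of opposite steps as possible.
The unpaired steps are the steps of $y$, and following the pairs gives the chains.
If $s_i=s_j$ with $i<j$ in an open chain, then the moves $i,\ldots,j-1$ form a closed chain, which we split off.
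In the end the $s_i$ are distinct in each open chain, so a move occurs there at most twice.
\end{proof}

\begin{lemma}\label{lem:sum}
The Minkowski sum $S$ of SBO systems $J_1,\ldots,J_h$ is an SBO system.
Moreover, let $x_i\in J_i$ for all $i$, and let $y\in S$.
Then $y=\sum_i y_i$ for some $y_i\in J_i$ such that, whenever $J_i$ is a link, the multipliers of $x_i$ and $y_i$ differ by at most $\|y-\sum_j x_j\|_1$.
\end{lemma}

\begin{proof}
Write $y=\sum_i y'_i$ with $y_i'\in J_i$, and take a decomposition from $x_i$ to $y'_i$ for each $i$.
Apply Lemma~\ref{lem:chains} to all these moves together.
Any set of open chains can be applied to the $x_i$ without leaving the $J_i$.
So the sums of the open chains form a decomposition from $\sum_i x_i$ to $y$ in $S$.
Applying all the open chains gives the $y_i$, since each one changes a multiplier by at most two.
\end{proof}

\subsection*{Tree networks}

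\begin{definition}
A \emph{tree network} of width $w$ is built on a rooted tree with at most two children per node.
It has a special coordinate $o$, and each node $a$ owns $w$ coordinates $(a,1),\ldots,(a,w)$.
Each node $a$ carries an SBO system $J_a\ni0$, whose coordinates are $o$ and those owned by $a$ and by its children.
A \emph{solution of value $F$} is a choice of points $x_a\in J_a$ with $\sum_a x_a=2F e_o$.
\end{definition}

Throughout the paper we put $d=3w+1$ and $D=2d^2$.
So each $J_a$ has at most $d$ coordinates, on which there are at most $D$ moves.

A tree network is \emph{elementary} with bound $\beta$ if each $J_a$ is a sum of links with distinct moves and with ranges $[0,u]$, where $u\in\{0,\ldots,\beta\}\cup\{\infty\}$.
We require $u\le\beta$ when the move involves $o$.
A solution is then given by the multipliers of the links.
If there are $N$ nodes, the optimum is at most $DN\beta$.
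By Lemma~\ref{lem:sum}, applied with all $x_i=0$, it does not change when $\infty$ is replaced by $\Lambda=2DN\beta$.
A solution of an elementary network is an integer bidirected flow with terminal $o$.
Its optimality can be tested in time linear in the number of links and coordinates, by one search for a regular augmenting path~\cite[Sections~2 and~3]{GoK04}.

\begin{lemma}\label{lem:reduction}
Suppose that $G$ is given by a $k$-expression of length $N$, or with a tree decomposition of width $k$ that has $N$ nodes.
Then $b$-{\sc Matching} reduces in $k^{\Oh(1)}N$ time to finding an optimal solution of an elementary tree network with bound $\beta$, width at most $k+1$, and $\Oh(N)$ nodes.
\end{lemma}

\begin{proof}
For an expression we use its syntax tree, and we put the following links at node $a$.
\begin{itemize}
\item If $a$ creates the vertex $v$ with label $i$: the move $e_o+e_{(a,i)}$, with range $[0,b_v]$.
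\item For each child $a'$ and each label $i$, which becomes $i'$ at $a$: the move $e_{(a,i')}-e_{(a',i)}$, with range $[0,\infty]$.
\item If $a$ joins the labels $i$ and $j$: the move $-e_{(a,i)}-e_{(a,j)}$, with range $[0,\infty]$.
\end{itemize}
Consider a $b$-matching.
For each unit of weight on an edge $uv$, send one unit from the leaf of $u$ and one from the leaf of $v$ up to a join that creates $uv$.
This gives a solution whose value is the cardinality of the $b$-matching.

Conversely, consider a solution.
Going up the tree, we keep for each $(a,i)$ a list of items (vertex, amount), which records the units that have reached $(a,i)$.
All the vertices in this list have label $i$ at $a$.
Links of the second kind concatenate lists.
At a join with multiplier $y$, we take $y$ units from each of the two lists and pair them into edges of $G$.
The lists contain enough units because all coordinates other than $o$ sum to zero.
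Each pairing exhausts an item or the multiplier, so the total time is $\Oh(kN)$.

For a tree decomposition, we make the tree binary and let $a$ own a coordinate $(a,v)$ for each vertex $v$ of its bag.
The highest bag $a$ that contains $v$ gets the move $e_o+e_{(a,v)}$, with range $[0,b_v]$.
If $v$ lies in $a$ and in its child $a'$, then $a$ gets the move $e_{(a',v)}-e_{(a,v)}$.
For each edge $uv$, one bag $a$ containing it gets the move $-e_{(a,u)}-e_{(a,v)}$.
The last two kinds of links are unbounded.
The multipliers of the last kind that occur in solutions are exactly the $b$-matchings.
\end{proof}

\section{Approximating the partial solutions}\label{sec:approx}

We show in this section that a finite SBO system contains a much simpler one (Proposition~\ref{prop:approximant}), which can replace it in any context at a bounded loss (Proposition~\ref{prop:global}).
We begin with two exchange lemmas.

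\begin{lemma}\label{lem:shift}
Let $J$ be an SBO system, let $x,y\in J$, and let $p=s+t$ be a move.
Suppose that $\|y-x-2jp\|_1\le\kappa$ for some integers $j>\kappa\ge1$. Then:
\begin{enumerate}
\item[(i)] $x+2ip\in J$ for every integer $i$ with $0\le i\le j-\kappa$;
\item[(ii)] either $x+p\in J$, or $s\ne t$ and $J$ contains both $x+2(j-\kappa)s$ and $x+2(j-\kappa)t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a decomposition from $x$ to $y$, and delete every move that contains a step other than $s$ and $t$.
Such a step is a step of $y-x-2jp$, and deleting its move loses at most one copy of $s$ or $t$.

If $s=t$, then at least $4j-\kappa$ copies of $s$ remain.
They form at least $2(j-\kappa)$ copies of $p$, and both claims follow.

Otherwise, let $n_{st},n_{ss},n_{tt}$ be the numbers of remaining moves $s+t$, $2s$ and $2t$.
At least $2j-\kappa$ copies of each of $s$ and $t$ remain, so
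$$n_{st}+2\min\{n_{ss},n_{tt}\}\ge2j-\kappa.$$
Two copies of $s+t$ sum to $2p$, and so do $2s$ and $2t$.
We can form $\lfloor n_{st}/2\rfloor+\min\{n_{ss},n_{tt}\}\ge j-\kappa$ disjoint groups of these two kinds, which proves (i).
If $n_{st}\ge1$ then $x+p\in J$.
If $n_{st}=0$ then $n_{ss},n_{tt}\ge j-\kappa$.
This proves (ii).
\end{proof}

A \emph{parity class} of $J$ is a maximal set of points of $J$ that are congruent modulo $2$ in every coordinate.

\begin{lemma}\label{lem:convex}
Let $P$ be a parity class of an SBO system $J\subseteq\Z^T$.
\begin{enumerate}
\item[(i)] For $x,y\in P$ we can write $y-x=\sum_i2g_i$ without cancellation, where $g_i\in\{0,\pm1\}^T\setminus\{0\}$, $x+2g_i\in P$ and $y-2g_i\in P$.
\item[(ii)] If an integer point $z$ of the convex hull of $P$ is congruent to the points of $P$ modulo $2$, then $z\in P$.
\end{enumerate}
\end{lemma}

\begin{proof}
View the moves of a decomposition from $x$ to $y$ as the edges of a multigraph on $T$, with loops allowed.
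All degrees are even, so the edges can be partitioned into cycles.
The moves of one cycle sum to a vector $2g_i$ of the required form.
Applying these moves to $x$ gives $x+2g_i$, and applying all the other moves gives $y-2g_i$.
This proves (i).

For (ii), write $z$ as the average of a multiset of points of $P$.
Among such multisets of the same size, choose one that minimizes the sum of the squared Euclidean norms.
If its points are not all equal to $z$, then two of them, $x$ and $y$, differ by at least $4$ in some coordinate $v$.
Take $g_i$ from (i) with $g_i(v)\ne0$, and replace $x,y$ by $x+2g_i,y-2g_i$.
The sum of the two points is unchanged.
Their distance does not increase in any coordinate, and it decreases in coordinate $v$.
This contradicts minimality.
\end{proof}

We fix the following constants, all polynomial in $d$:
$$C=6D,\qquad R=Cd+2D,\qquad \Theta=6R+10,\qquad K=9D\Theta.$$

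\begin{definition}\label{def:approximant}
Let $J'\subseteq J$ be SBO systems that contain $0$.
We call $J'$ an \emph{approximant} of $J$ if the following holds.
Whenever a decomposition in $J$ that starts from $0$ has $n_p$ copies of each move $p$, and the integers $n'_p$ satisfy $0\le n'_p\le\min\{n_p,\ n_p/K+2\}$, we have $\sum_p n'_p\,p\in J'$.
\end{definition}

Every $J$ is an approximant of itself.
We now construct one with a short description.
Let $J\ni0$ be a finite SBO system in $\Z^T$, with $|T|\le d$.
For each move $p$, put
$$\lambda_p=\max\{j\in\mathbb{N} : 2jp\in J\}.$$
Call $p=s+t$ \emph{redundant} if $s\ne t$ and $\min\{\lambda_{2s},\lambda_{2t}\}\ge\lambda_p/4$.
Let $c_p=0$ if $p$ is redundant, and $c_p=\lfloor\lambda_p/\Theta\rfloor$ otherwise.
Finally, define
$$J^\circ=\left(J\cap[-C,C]^T\right)+\sum_p\{0,p,2p,\ldots,c_p\,p\}.$$
The redundant moves are left out because their odd multiples may violate a parity constraint of $J$.

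\begin{proposition}\label{prop:approximant}
$J^\circ$ is an approximant of $J$.
\end{proposition}

\begin{proof}
The set $J^\circ$ contains $0$, and it is an SBO system by Lemma~\ref{lem:sum}.

\smallskip
We first claim that if $x\in J$, $\|x\|_1\le R$ and $c_p>0$, then
\begin{equation}\label{eq:safe}
x+2(\lambda_p-R)p\in J\qquad\text{and}\qquad x+p\in J.
\end{equation}
Note that $\lambda_p\ge\Theta$.
Apply Lemma~\ref{lem:shift} with $y=2\lambda_pp$, $j=\lambda_p$ and $\kappa=R$.
Part (i) gives the first statement.
Suppose that the second one fails.
By part (ii), $p=s+t$ with $s\ne t$, and $x+2(\lambda_p-R)s\in J$.
Apply the lemma again, from $0$ to this point, with the move $2s$, $j=\lfloor(\lambda_p-R)/2\rfloor$ and $\kappa=R+2$.
Since $\lambda_p\ge6R+10$, we obtain
$$\lambda_{2s}\ge j-\kappa\ge(\lambda_p-3R-5)/2\ge\lambda_p/4.$$
The same holds for $t$.
So $p$ is redundant, which contradicts $c_p>0$.

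\smallskip
We now prove that $J^\circ\subseteq J$.
Consider $z+\sum_py_pp$, where $z\in J\cap[-C,C]^T$ and $0\le y_p\le c_p$.
Add to $z$, one at a time, the moves $p$ for which $y_p$ is odd.
The norm never exceeds $Cd+2D=R$, so by~\eqref{eq:safe} we reach a point $x\in J$ with $\|x\|_1\le R$.
It remains to show that $x+2\sum_p\lfloor y_p/2\rfloor p\in J$.
This point is congruent to $x$.
It is a convex combination of $x$ and of the points $x+2(\lambda_p-R)p$ with $c_p>0$, because each of these needs a coefficient
$$\frac{\lfloor y_p/2\rfloor}{\lambda_p-R}\le\frac{\lambda_p/(2\Theta)}{\lambda_p/2}=\frac1\Theta\le\frac1D.$$
So it lies in $J$, by~\eqref{eq:safe} and Lemma~\ref{lem:convex}(ii).

\smallskip
Finally, let $n_p$ and $n'_p$ be as in Definition~\ref{def:approximant}.
Write $n'_p=z_p+2h_p$, where $z_p=n'_p$ if $n'_p\le3$, and $z_p\in\{2,3\}$ otherwise.
The point $z=\sum_pz_pp$ is the sum of a sub-multiset of the decomposition, so it lies in $J$.
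Its norm is at most $6D=C$.
If $h_p>0$ then $n_p\ge4$, so $\lambda_p\ge\lfloor n_p/2\rfloor\ge n_p/3$ and
$$2h_p\le n'_p-2\le n_p/K\le3\lambda_p/K.$$
For each redundant $p=s+t$, rewrite $2h_p\,p$ as $h_p(2s)+h_p(2t)$.
Here $h_p\le6\lambda_{2s}/K$, and likewise for $t$.
After this rewriting, $\sum_p2h_pp$ is an integer combination of non-redundant moves.
The coefficient of such a move $p$ is at most $(3+6D)\lambda_p/K\le\lambda_p/\Theta$, hence at most $c_p$.
Therefore $\sum_pn'_pp\in J^\circ$.
\end{proof}

The next proposition shows that the losses of different approximants do not accumulate.

\begin{proposition}\label{prop:global}
Let $J'_i$ be an approximant of $J_i$, for $1\le i\le h$.
If $2Fe_o\in\sum_iJ_i$ with $F\ge0$, then $2F'e_o\in\sum_iJ'_i$ for some $F'\ge F/K$.
\end{proposition}

\begin{proof}
Write $2Fe_o=\sum_ix_i$ with $x_i\in J_i$.
Take a decomposition from $0$ to each $x_i$, with $n_{i,p}$ copies of the move $p$.
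By Lemma~\ref{lem:chains}, these moves contain $F$ disjoint chains whose ends are all equal to $e_o$.
They are $F$ directed walks from $e_o$ to $-e_o$ in the digraph on the steps.

Give this digraph one arc $s\to-t$ for each index $i$ and each ordered pair $(s,t)$ such that $s+t$ is a move.
Let $\varphi$ count how often the walks use each arc.
Then $\varphi$ is an ordinary flow of value $F$.
The fractional flow $\varphi/K$ respects the capacities $\lceil\varphi/K\rceil$.
So there is an integral flow $\varphi'\le\lceil\varphi/K\rceil$ of some value $F'\ge F/K$.

Let $n'_{i,p}$ be the total of $\varphi'$ on the at most two arcs that belong to $i$ and $p$.
Then $n'_{i,p}\le\min\{n_{i,p},\ n_{i,p}/K+2\}$, so $\sum_pn'_{i,p}\,p\in J'_i$.
The move of an arc is its tail minus its head.
By flow conservation, $\sum_{i,p}n'_{i,p}\,p=F'(e_o-(-e_o))=2F'e_o$.
\end{proof}

\section{The algorithm}\label{sec:algo}

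We now solve elementary tree networks, and deduce Theorem~\ref{thm:main}.
We first show how to store and compute approximants.
We then use them recursively to find a solution of at least half the optimum value in linear time.
Repeating this gives the optimum at the cost of a factor $\log N$, which we finally remove by tabulation.

Until the proof of Theorem~\ref{thm:main} we count \emph{operations}, on integers or in a prime field $\mathbb{F}_q$ of odd order.
We also assume that no nonzero polynomial that we evaluate at a random point vanishes there.
The choice of $q$ and the probability of failure are dealt with in that proof.

\subsection*{Encoding the partial solutions}

Let $M$ be a skew-symmetric matrix over $\mathbb{F}_q$.
Its indices are called \emph{ports}, and each port is labelled by a step.
For a set $Y$ of ports, let $s(Y)$ be the sum of their labels.
Put
$$J(M)=\{s(Y) : \text{the principal submatrix $M[Y]$ is nonsingular}\}.$$
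The empty matrix is nonsingular, so $0\in J(M)$.
Direct sums of matrices correspond to Minkowski sums.
A nonsingular $2\times2$ block with labels $s$ and $t$ represents $\{0,s+t\}$.

A \emph{gadget} consists of a matrix $M$ such that $J(M)$ is an SBO system, and of a list of links with finite ranges.
It represents the sum of $J(M)$ and of these links.
Its \emph{size} is the number of ports plus the number of links.
The union of several gadgets represents the sum of their systems.

\begin{lemma}\label{lem:small}
Let $S$ be represented by a gadget.
Let $\sigma\ge C$ be an upper bound on its size and on its number of coordinates.
Each of the following tasks takes $\sigma^{\Oh(1)}$ operations.
\begin{enumerate}
\item[(a)] Decide whether a given vector $x$ lies in $S$ and, if so, find ports and multipliers that realize it.
\item[(b)] Given $x\in S$ and a move $p$, compute $\max\{j : x+2jp\in S\}$.
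\item[(c)] Given $x\in S$ and a set $T$ of coordinates, compute a matrix $M'$ with $2C|T|$ ports such that $J(M')=\{z\in\Z^T\cap[-C,C]^T : x+z\in S\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M$ be the matrix of the gadget, and let link $e$ have move $p_e$ and range $[\ell_e,u_e]$.
The proof has three stages: we solve a relaxation, expand the links around its solution, and finish with a determinant.

\smallskip
\emph{Relaxation.}
If $x\in S$, then the system
\begin{equation}\label{eq:lp}
\ell_e\le y_e\le u_e\ \text{ for all $e$},\qquad\Big\|\sum_ey_ep_e-x\Big\|_\infty\le\sigma
\end{equation}
has a real solution.
This system is a circulation problem in the digraph on the steps.
Give both arcs of link $e$ the bounds $\ell_e$ and $u_e$, and require the net outflow of each step $s$ to be within $\sigma$ of $\langle x,s\rangle$.
A solution of~\eqref{eq:lp} gives such a flow, by putting $y_e$ on both arcs.
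Conversely, averaging the two arcs of each link gives a solution of~\eqref{eq:lp}.
So we can solve~\eqref{eq:lp}, and also maximize one chosen variable, with $\sigma^{\Oh(1)}$ operations~\cite{GoT89}.
Let $\eta_e=\lfloor y_e\rfloor$ and $\hat x=x-\sum_e\eta_ep_e$.
Then $\|\hat x\|_1\le3\sigma^2$.

\smallskip
\emph{Expansion.}
Suppose that $x+z\in S$ and $\|z\|_1\le\sigma^2$.
By Lemma~\ref{lem:sum}, $x+z$ can be realized with each multiplier within $4\sigma^2$ of $\eta_e$.
For each link, add to $M$ exactly $\min\{4\sigma^2,u_e-\eta_e\}$ blocks for $\{0,p_e\}$ and $\min\{4\sigma^2,\eta_e-\ell_e\}$ blocks for $\{0,-p_e\}$.
The resulting matrix $\hat M$ has $\Oh(\sigma^3)$ ports.
For $\|z\|_1\le\sigma^2$, we have $x+z\in S$ if and only if $\hat x+z\in J(\hat M)$.

\smallskip
\emph{Determinant.}
Let $Z$ be a set of new vertices labelled by steps.
Build a graph $\Gamma$ on the ports $\pi$ of $\hat M$, on a copy $\pi'$ of each port with the same label, and on $Z$.
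Join each $\pi$ to $\pi'$.
Among the copies and the vertices of $Z$, join any two that have opposite labels.
Let $B$ be the Tutte matrix of $\Gamma$, that is, the skew-symmetric matrix with a separate variable for each edge.
Let $A_Z=\hat M+B$, where $\hat M$ is padded with zeros.
The formula for the Pfaffian of a sum gives
$$\mathrm{Pf}\,A_Z=\sum_{Y}\pm\,\mathrm{Pf}\,\hat M[Y]\cdot\mathrm{Pf}\,B[V(\Gamma)\setminus Y],$$
where $Y$ ranges over the sets of ports, and Pfaffians of odd order are zero.
A perfect matching of $\Gamma-Y$ must use $\pi\pi'$ for every port $\pi\notin Y$.
So such a matching exists exactly when $s(Y)+s(Z)=0$, and different sets $Y$ contribute different monomials.
Hence $\det A_Z$ is a nonzero polynomial if and only if $-s(Z)\in J(\hat M)$.

\smallskip
For (a), label $Z$ by the steps of $-\hat x$ and evaluate $\det A_Z$ at a random point.
If the answer is positive, delete ports one at a time as long as it stays positive.
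The remaining ports realize $\hat x$, and they determine the ports of $M$ and the multipliers.

For (c), start from the same $Z$.
For each step $s$ on $T$, add $C$ vertices labelled $-s$; let $Z'$ be the set of these vertices.
Evaluate $A_{Z\cup Z'}$ at a random point.
Its principal submatrix $A_Z$ is nonsingular because $x\in S$.
Let $M'$ be the Schur complement of $A_Z$.
It is skew-symmetric and indexed by $Z'$, and $\det M'[Y]=\det A_{Z\cup Y}/\det A_Z$ for all $Y\subseteq Z'$.
After we negate the labels of $Z'$, the matrix $M'$ is as required.

For (b), let $\lambda$ be the answer.
Add to~\eqref{eq:lp} a variable $y\ge0$ with move $-p$, and maximize it.
Then $j=\lfloor y/2\rfloor$ is at least $\lambda$.
The point $\sum_e\eta_ep_e$ lies in $S$, and its $\ell_1$-distance to $x+2jp$ is at most $\kappa=3\sigma^2+4$.
By Lemma~\ref{lem:shift}, $\lambda\ge j-\kappa$.
We test the at most $\kappa+1$ remaining values with (a).
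\end{proof}

\subsection*{Reduction rule}

\begin{lemma}\label{lem:partition}
Let $1\le r\le N$.
A rooted tree with $N$ nodes and at most two children per node can be partitioned in $\Oh(N)$ time into at most $7N/r$ connected parts, each with at most $r$ nodes and at most two child parts.
\end{lemma}

\begin{proof}
Going up the tree, mark a node as soon as the unmarked subtree hanging from it has at least $r$ nodes.
This marks at most $N/r$ nodes.
Then mark all their lowest common ancestors, for a total of at most $2N/r$.
The parts are the single marked nodes and the at most $4N/r+1$ components of unmarked nodes.
Such a component has fewer than $r$ nodes.
It has at most one marked child, since the lowest common ancestor of two would lie inside it.
\end{proof}

\begin{definition}\label{def:contraction}
Consider a tree network and a partition as in Lemma~\ref{lem:partition}.
For a part $X$, let $T_X$ consist of $o$ and of the coordinates owned by the top nodes of $X$ and of its child parts.
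Let $J_X$ be the set of points of $\sum_{a\in X}J_a$ that are supported on $T_X$.
The \emph{contracted network} is the tree of the parts, with the systems $J_X$.
\end{definition}

The coordinates of $X$ outside $T_X$ occur in no other part.
So the contracted network has width $w$ and the same optimum as the original one.

Given $x_X\in J_X$, parts (b) and (c) of Lemma~\ref{lem:small} compute a gadget for $(J_X-x_X)^\circ$.
Its size is at most $2Cd+D$, \emph{whatever the size of $X$}.

\begin{lemma}\label{lem:half}
Consider a tree network with $N$ nodes whose systems are given by gadgets of size at most $2Cd+2D$.
A solution of at least half the optimum value can be found with $w^{\Oh(1)}N$ operations.
\end{lemma}

\begin{proof}
Let $r=28K$.
If $N\le r$, apply Lemma~\ref{lem:small}(b) to $\sum_aJ_a$, with $x=0$ and $p=2e_o$.
If the answer is $j$, then the optimum is $2j$ or $2j+1$, and part (a) finds an optimal solution.

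Otherwise, contract a partition with parameter $r$.
It has at most $N/(4K)$ parts.
Start with all $x_X=0$, and perform $2K$ \emph{rounds}, each consisting of the following steps.
\begin{enumerate}
\item Compute a gadget for $(J_X-x_X)^\circ$, for every part $X$.
\item Call the algorithm recursively on the tree network formed by these gadgets. Let $(x'_X)$ be the solution it returns.
\item Replace each $x_X$ by $x_X+x'_X$.
\end{enumerate}
At the end, use Lemma~\ref{lem:small}(a) to express each $x_X$ as a sum of points of the $J_a$, $a\in X$.

Since $(J_X-x_X)^\circ\subseteq J_X-x_X$, the family $(x_X)$ is always a solution of the contracted network.
Let $g$ be the gap between the optimum and the value of this solution at the start of a round.
The network formed by the $J_X-x_X$ has optimum $g$.
By Propositions~\ref{prop:approximant} and~\ref{prop:global}, the network of step~2 has optimum at least $g/K$.
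By induction, the round gains at least $g/(2K)$.
After $2K$ rounds the gap has been multiplied by at most $(1-1/(2K))^{2K}<1/2$.

Every call to Lemma~\ref{lem:small} has $\sigma=w^{\Oh(1)}$.
The number $\tau(N)$ of operations therefore satisfies
$$\tau(N)\le2K\cdot\tau\!\left(\frac N{4K}\right)+w^{\Oh(1)}N,$$
which gives $\tau(N)=w^{\Oh(1)}N$.
\end{proof}

The sum of the $\ell_1$-diameters of all the systems does not increase in a recursive call.
So all the integers involved are at most $w^{\Oh(1)}$ times the initial value of this sum plus one.

\subsection*{Removing the logarithmic factor}

Reaching the optimum takes $w^{\Oh(1)}\log(N\beta)$ rounds.
To afford them, we contract parts that are small enough to be described within one word.
The large multipliers of the unbounded links must first be moved out of these parts.

\begin{proposition}\label{prop:network}
An optimal solution of an elementary tree network with $N$ nodes, width $w$ and bound $\beta$ can be found with $w^{\Oh(1)}N\log(\beta+2)$ operations.
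\end{proposition}

\begin{proof}
Let $\gamma=D\lceil\log_2(\beta+2)\rceil$ and $\rho=\max\{1,\lfloor\delta\log_2N/\gamma\rfloor\}$, where $\delta>0$ is a small absolute constant fixed below.
Apply Lemma~\ref{lem:partition} with parameter $\rho$.

\smallskip
\emph{Shortcuts.}
A \emph{shortcut} of a part $X$ is a move on $T_X$ that is the sum of a chain of moves of unbounded links of $X$.
We find all the shortcuts, each with such a chain, by searching the digraph on the steps from every step on $T_X$.
This takes $w^{\Oh(1)}|X|$ time.
Let $L_X$ be defined like $J_X$, except that every range $[0,\infty]$ is replaced by $[0,4D\rho\beta]$.
We claim that $J_X$ is the sum of $L_X$ and of one link with range $[0,\infty]$ for each shortcut.

One inclusion follows by expanding the shortcuts into their chains.
For the other, write a point of $J_X$ as $x+y$, where $x$ comes from the bounded links and $y$ from the unbounded ones.
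We have $\|x\|_1\le2D\rho\beta$, so $y$ has at most $2D\rho\beta$ steps outside $T_X$.
Apply Lemma~\ref{lem:chains} to the moves that make up $y$, and discard the closed chains.
An open chain with both ends on $T_X$ sums to a shortcut.
There are at most $2D\rho\beta$ other open chains, and they use each link at most $4D\rho\beta$ times.
Together with $x$, they form a point of $L_X$.
This proves the claim.
As before, we can give the shortcut links the range $[0,\Lambda]$ without changing the optimum.

\smallskip
\emph{Rounds.}
We maintain a point $x_X\in L_X$ for each part, and a multiplier for each shortcut, all initially zero.
In a round, part $X$ is given the gadget for $(L_X-x_X)^\circ$, together with its shortcut links translated by their current multipliers.
We apply Lemma~\ref{lem:half} to this network and add the result to the current solution.
A link is an approximant of itself, so by Proposition~\ref{prop:global} each round closes at least a $1/(2K)$ fraction of the gap.
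The optimum is an integer of size at most $DN\beta$.
It is therefore reached after $2K\lceil\ln(DN\beta+1)\rceil=w^{\Oh(1)}\rho\gamma$ rounds.
There are $\Oh(N/\rho)$ parts.
If each gadget is obtained with $w^{\Oh(1)}$ operations, the total is $w^{\Oh(1)}N\gamma$, as required.

\smallskip
\emph{Tables.}
If $\rho=1$, Lemma~\ref{lem:small} computes each gadget within this bound.
Suppose that $\rho\ge2$.
Up to the names of its coordinates, the gadget depends only on a description of $X$ and on $x_X$.
For each node of $X$, in preorder, the description records which children exist, which of them lie in $X$, and the upper bound of each of the at most $D$ moves.
This takes $\Oh(\rho\gamma)$ bits.
The vector $x_X$ has at most $d$ entries, of absolute value at most $8D^2\rho^2\beta$, so it takes $\Oh(\rho\gamma)$ bits too.
We choose $\delta$ so that the whole key has at most $\frac12\log_2N$ bits.

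The description is computed once for each part, so a key can be formed in $\Oh(d)$ time.
We store the gadgets in an array indexed by the keys, and compute each one when it is first needed.
This costs $\Oh(\sqrt N)\cdot(w\rho)^{\Oh(1)}=w^{\Oh(1)}N$ operations in total.
Every other request costs $w^{\Oh(1)}$.

After the last round, we obtain multipliers that realize each $x_X$ from Lemma~\ref{lem:small}(a), tabulated in the same way.
We then expand the shortcuts.
Both steps take $w^{\Oh(1)}N$ operations.
\end{proof}

\subsection*{Main result}

\begin{theorem}\label{thm:main}
Suppose that $G$ is given by a $k$-expression of length $N$, or with a tree decomposition of width $k$ that has $N$ nodes.
For capacities at most $\beta$, a Las Vegas algorithm solves $b$-{\sc Matching} in expected time $k^{\Oh(1)}\cdot N\cdot\log(\beta+2)$.
\end{theorem}

\begin{proof}
We apply Lemma~\ref{lem:reduction} and Proposition~\ref{prop:network}.
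Let $\tau=k^{\Oh(1)}N\log(\beta+2)$ bound the number of operations of a run in which no evaluation fails.
Such a run evaluates at most $\tau$ matrices, each of order at most $\tau$ and each with fresh random values.
An evaluation has to keep at most $2^{2Cd}$ determinants nonzero, one for each subset of $Z'$ in Lemma~\ref{lem:small}(c).
Choose a prime $q$ between $2^{2Cd+1}\tau^2$ and twice this number.
By the Schwartz--Zippel lemma and a union bound, no evaluation fails with probability at least $1/2$.

We have $\log q=k^{\Oh(1)}+\Oh(\log\tau)$.
So $q$ can be found within the claimed expected time, and an element of $\mathbb{F}_q$ fits in $k^{\Oh(1)}$ words.
We store field elements as fractions, which avoids inversions.
All the other integers are polynomially bounded in $k$, $N$ and $\beta$.
Thus every operation takes $k^{\Oh(1)}$ time.

We abort a run that exceeds $\tau$ operations or cannot continue.
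Otherwise we check, deterministically and in $k^{\Oh(1)}N$ time, that its output is a feasible and optimal solution of the elementary network.
We repeat until this check succeeds.
The expected number of runs is at most two.
\end{proof}

\begin{corollary}\label{cor:matching}
Given a $k$-expression of length $\Oh(k^2n)$, or a tree decomposition of width $k$ with $\Oh(n)$ nodes, {\sc Maximum Matching} can be solved in expected time $k^{\Oh(1)}\cdot n$.
\end{corollary}

\section{Deterministic algorithms for arbitrary capacities}\label{sec:det}

In this section we describe partial solutions exactly.
The running times no longer depend on $\beta$.

\subsection*{Bounded clique-width}

\begin{lemma}\label{lem:description}
Let $P$ be a parity class of a finite SBO system $J\subseteq\Z^T$, with $|T|\le d$.
An integer point $z$ congruent to the points of $P$ lies in $P$ if and only if $\langle\alpha,z\rangle\le\max_{x\in P}\langle\alpha,x\rangle$ for all $\alpha\in\Z^T$ with $\|\alpha\|_\infty\le d!$.
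\end{lemma}

\begin{proof}
Necessity is clear.
For sufficiency, cut $\mathbb{R}^T$ into closed cones by the hyperplanes orthogonal to the nonzero vectors of $\{0,\pm1\}^T$.
Let $Q$ be one of the full-dimensional cones, and let $x\in P$ maximize $\langle\alpha_0,\cdot\rangle$ for some $\alpha_0$ in the interior of $Q$.
For any $y\in P$, Lemma~\ref{lem:convex}(i) gives $y-x=\sum_i2g_i$ with $x+2g_i\in P$.
Then $\langle\alpha_0,g_i\rangle\le0$, and hence $\langle\alpha,g_i\rangle\le0$ for all $\alpha\in Q$.
So $x$ is a maximizer for every $\alpha\in Q$.

The cone $Q$ lies in an orthant.
By Cramer's rule it is generated by integer vectors with entries at most $d!$ in absolute value.
The inequalities for these generators therefore imply the inequality for every $\alpha\in Q$.
As the cones cover $\mathbb{R}^T$, the point $z$ lies in the convex hull of $P$.
Lemma~\ref{lem:convex}(ii) completes the proof.
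\end{proof}

\begin{theorem}\label{thm:deterministic}
There is a computable function $f$ such that, given a $k$-expression of length $N$, $b$-{\sc Matching} can be solved deterministically in time $f(k)\cdot N$.
\end{theorem}

\begin{proof}
Take the network of Lemma~\ref{lem:reduction}, with $\infty$ replaced by $\Lambda$.
For a node $a$, consider the sum of all the systems in its subtree.
Let $S_a$ be the set of points of this sum that are supported on $o$ and the coordinates owned by $a$.
It is a finite SBO system.
We describe it by listing its nonempty parity classes and, for each class, the maxima in Lemma~\ref{lem:description}.

We compute these descriptions from the leaves to the root.
Fix a parity vector for $a$ and a parity class for each child.
Each maximum is then the optimum of an integer program.
Its variables are the multipliers at $a$ and the vectors $\lfloor x/2\rfloor$, where $x$ is the point chosen in $S_a$ or in the system of a child.
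Its feasible region is bounded.
Its dimensions and coefficients are bounded by a function of $k$, and the capacities occur only in its right-hand side.

Such a program can be solved in time depending only on $k$.
We first solve its linear relaxation by trying all bases.
Suppose that there are $\nu$ variables and that all subdeterminants are at most $\Delta$ in absolute value.
If the integer program is feasible, then it has an optimal solution within $\ell_\infty$-distance $\nu\Delta$ of any optimal solution of the relaxation~\cite{CGST86}.
We try all the integer points within this distance.

At the root, programs of the same kind find the largest $F$ such that $2Fe_o$ is realized.
Going back down, they split the point chosen in $S_a$ into multipliers at $a$ and points for its children.
\end{proof}

\subsection*{Bounded split-width}

Here we keep the reduction rule of Ducoffe and Popa, and change the way it is computed and undone.
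We write $t^+=\max\{t,0\}$.

\begin{lemma}[{\cite[Propositions 1 and 2]{DuP18}}]\label{lem:dp}
Let $\mu(t)$ be the maximum cardinality of a $b$-matching when one fixed vertex has capacity $t$.
\begin{enumerate}
\item[(i)] There are integers $c_1,c_2\ge0$ such that $\mu(t)=\mu(0)+\min\{t,c_1\}+\min\{\lfloor(t-c_1)^+/2\rfloor,c_2\}$.
\item[(ii)] Let $(U,W)$ be a split of $G$, and let $\mu,c_1,c_2$ refer to the marker of $G_U$. Replace $U$ by three vertices $u_1,u_2,u_3$ of capacities $c_1,c_2,c_2$, all adjacent to $N(U)$, and add the edge $u_2u_3$. Then the maximum cardinality of a $b$-matching decreases by exactly $\mu(0)-c_2$.
\end{enumerate}
\end{lemma}

In~\cite{DuP18}, $c_1$ and $c_2$ are found by binary search.
In fact four values of $\mu$ are enough.

\begin{lemma}\label{lem:four}
Let $\mu(\infty)=\mu(\|b\|_1)$ be the largest value of $\mu$, and let $h=\mu(\infty)-\mu(0)$.
Then $c_2=2\mu(\infty)-\mu(h)-\mu(h+1)$ and $c_1=h-c_2$.
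\end{lemma}

\begin{proof}
By Lemma~\ref{lem:dp}(i), $h=c_1+c_2$.
The same formula gives $\mu(\infty)-\mu(h)=\lceil c_2/2\rceil$ and $\mu(\infty)-\mu(h+1)=\lfloor c_2/2\rfloor$.
\end{proof}

\begin{theorem}\label{thm:split}
On graphs of split-width at most $k$, $b$-{\sc Matching} can be solved deterministically in time $\Oh(k\cdot(n+m))$.
\end{theorem}

\begin{proof}
We may assume that $G$ is connected.
Compute the tree of its components $C_i$ and root it.
A split replaces $xy$ edges by $x+y\le xy+1$ edges, for some $x,y\ge1$, and there are fewer than $n$ splits.
So $\sum_i|E(C_i)|=\Oh(n+m)$.

Let $G_i$ be the graph represented by the subtree of $C_i$, and let $z_i$ be its marker towards the parent.
At the root, $z_i$ is a new isolated vertex.
Let $\mu_i,c_1^i,c_2^i$ refer to $z_i$ in $G_i$.
Let $H_i$ be obtained from $C_i$ by replacing the marker of each child $j$ with the three vertices of Lemma~\ref{lem:dp}(ii), and let $\nu_i$ be the function of $z_i$ in $H_i$.
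By that lemma,
\begin{equation}\label{eq:split}
\mu_i(t)=\nu_i(t)+\sum_{j\text{ child of }i}\left(\mu_j(0)-c_2^j\right)\qquad\text{for all $t$.}
\end{equation}
The graph $H_i$ has $\Oh(k)$ vertices and $\Oh(|E(C_i)|)$ edges.
By Lemmas~\ref{lem:general} and~\ref{lem:four}, we compute all the triples $(\mu_i(0),c_1^i,c_2^i)$ from the leaves up, in total time $\Oh(k(n+m))$.

\smallskip
We now go down the tree.
Component $i$ receives a demand $t\le c_1^i+2c_2^i$, which is zero at the root.
We construct a $b$-matching of $G_i$ with weight exactly $t$ at $z_i$, and with weight at least
$$\mu_i(0)-\lceil(t-c_1^i)^+/2\rceil$$
on the other edges.
At the root this is a maximum $b$-matching.

Let $t'=t+1$ if $t-c_1^i$ is positive and odd, and $t'=t$ otherwise.
Compute a maximum $b$-matching of $H_i$ in which $z_i$ has capacity $t'$.
It saturates $z_i$, because either $t'=0$ or $\nu_i(t')>\nu_i(t'-1)$.
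Its weight on the other edges is $\nu_i(t')-t'=\nu_i(0)-\lceil(t-c_1^i)^+/2\rceil$.
Remove $t'-t$ units at $z_i$.

For each child $j$, let $t_j$ be the weight of the edges that leave its three vertices.
Then $t_j\le c_1^j+2c_2^j$, and the edge $u_2u_3$ has weight at most $c_2^j-\lceil(t_j-c_1^j)^+/2\rceil$.
We pass the demand $t_j$ to child $j$, and use its solution in place of the edge $u_2u_3$.
By induction this gains at least $\mu_j(0)-c_2^j$.
By~\eqref{eq:split}, the required weight is reached.

\smallskip
It remains to turn the weights on the edges of the components into weights on edges of $G$.
We use lists, as in Lemma~\ref{lem:reduction}.
Going up the tree, $z_i$ receives a list of the vertices of $G$ matched to it, with their amounts.
An original vertex of $C_i$ has a one-item list, and the marker of child $j$ uses the list of $z_j$.
For each edge of $C_i$ not incident to $z_i$, we pair as many units from the lists of its two ends as its weight.
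These pairs are edges of $G$, by the definition of a split.
The units that remain are those matched to $z_i$, and we concatenate their lists.
Each pairing exhausts an item or an edge, so this takes $\Oh(n+m)$ time.
\end{proof}

\section{Open questions}\label{sec:ccl}

Theorems~\ref{thm:main} and~\ref{thm:deterministic} would both follow from a deterministic $k^{\Oh(1)}\cdot N$ algorithm for $b$-{\sc Matching}, and we do not know whether one exists.
Our only essential use of randomness is the construction of the matrices in Lemma~\ref{lem:small}.
Koana and Kumabe~\cite{KoK26} recently derandomized a related use of gammoids by means of approximate representations.
It is not clear whether such representations can also capture parity.
The factor $\log(\beta+2)$ comes from the number of rounds, and removing it seems to require a measure of progress that does not depend on the scale of the capacities.

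It would also be interesting to obtain a small exponent of $k$ in Theorem~\ref{thm:main}, and to match its running time when no expression is given.

\end{document}
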